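\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\IC}{\mathbb C}
\newcommand{\IE}{\mathbb E}
\newcommand{\IG}{\mathbb G}
\newcommand{\IP}{\mathbb P}
\newcommand{\IQ}{\mathbb Q}
\newcommand{\IR}{\mathbb R}
\newcommand{\IT}{\mathbb T}
\newcommand{\CN}{\mathcal N}
\newcommand{\CT}{\mathcal T}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dif}{\mathrm d}
\newcommand{\PP}{\mathsf{PP}}
\newcommand{\CeP}{\mathsf{C_=P}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\coNP}{\mathsf{coNP}}
\newcommand{\PH}{\mathsf{PH}}
\newcommand{\GapP}{\mathsf{GapP}}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
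\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\sgn}{sgn}

\title[K\"ahler-Ricci solitons and counting]{Deciding the existence of K\"ahler-Ricci solitons on Fano manifolds is as hard as counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
To a Boolean circuit $C$ we attach, in polynomial time, two Fano manifolds whose dimensions are linear in the size of $C$. The first is toric, and it is K\"ahler-Einstein exactly when $C$ accepts half of its inputs. The second is a $\IT$-variety of complexity one, and it carries a K\"ahler-Ricci soliton exactly when $C$ accepts a majority of its inputs.

Hence the K\"ahler-Einstein problem for toric Fano manifolds is $\CeP$-complete, and the existence of a soliton, which is automatic in the toric case, is $\PP$-hard in complexity one. Under standard conjectures of complexity theory, neither the existence nor the non-existence of these metrics has short certificates, and neither problem can be decided in time subexponential in the dimension.

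The main tool is an exact evaluation of tensor networks by the Futaki invariants of toric Fano manifolds.
\end{abstract}

\maketitle

\section{Introduction}

One of the basic tasks of K\"ahler geometry is to tell which Fano manifolds carry a canonical metric. In principle this is settled by the Yau-Tian-Donaldson correspondence. K\"ahler-Einstein (KE) metrics are characterized by K-polystability \cite{CDS15,Tia15}, and K\"ahler-Ricci solitons (KRS) by weighted K-polystability \cite{DS16,HL23,BLXZ23}.

These conditions involve infinitely many degenerations, and much work has gone into turning them into usable tests; see \cite{XZ26} for an account of what remains open. A toric Fano manifold always has a KRS, which is Einstein precisely when the barycenter of the moment polytope is the origin \cite{Mab87,WZ04}. For torus actions of complexity one, that is, with general orbits of codimension one, Ilten and S\"u\ss\ \cite{IS17} reduced the problem to finitely many inequalities. Miao and Wang \cite{MW23} developed a weighted form of the Abban-Zhuang method \cite{AZ22} and used it to find solitons on threefolds of complexity two. Each of these tests ends with a comparison of weighted integrals, whose direct evaluation becomes very expensive as the dimension grows.

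One may hope for a structural criterion that avoids the integrals. For toric manifolds, Batyrev and Selivanova \cite{BS99} asked whether the KE condition is equivalent to a symmetry of the fan. Nill and Paffenholz \cite{NP11} found that this fails from dimension seven on. In this paper we show that, unless standard conjectures of complexity theory are false, there is no efficient criterion of any kind. For a Boolean circuit $C$ of size $|C|$, let $\gap(C)$ be the number of accepted inputs minus the number of rejected inputs.

\begin{thm}[Theorem \ref{Theorem: KRS}]\label{Theorem: Intro KRS}
From a circuit $C$ one can construct in polynomial time a Fano manifold $Y_C$ of dimension $O(|C|)$, with a torus action of complexity one, such that
\[
Y_C \text{ admits a K\"ahler-Ricci soliton} \iff \gap(C)>0 .
\]
In particular, the existence of a KRS on a Fano manifold of complexity one is a $\PP$-hard problem. The same holds for K-polystability and for K-semistability.
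\end{thm}

The manifolds $Y_C$ belong to an explicit class of quadric bundles, on which the problem is $\PP$-complete. In complexity zero the soliton always exists, and the question is whether it is Einstein. We determine the difficulty of that question exactly.

\begin{thm}[Theorem \ref{Theorem: KE}]\label{Theorem: Intro KE}
From a circuit $C$ one can construct in polynomial time the fan polytope of a toric Fano manifold $X_C$ of dimension $O(|C|)$ such that
\[
X_C \text{ admits a K\"ahler-Einstein metric} \iff \gap(C)=0 .
\]
Deciding whether a toric Fano manifold is KE is $\CeP$-complete.
\end{thm}

The classes $\PP$ and $\CeP$ are recalled in Section \ref{Subsection: counting}. The first contains $\NP$ and $\coNP$, and the second contains $\coNP$. Both theorems are unconditional. They have the following consequences.

\begin{cor}\label{Corollary: Intro}
Consider the KE problem for toric Fano manifolds, or the KRS problem for Fano manifolds of complexity one.
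\begin{enumerate}
\item The problem is not in the polynomial hierarchy unless the hierarchy collapses. In particular, barring a collapse, neither existence nor non-existence has certificates that can be checked in polynomial time.
\item Under the Exponential Time Hypothesis, no algorithm decides the problem in time $2^{o(n)}$ times a polynomial in the length of the input, where $n$ is the dimension.
\end{enumerate}
\end{cor}

For toric manifolds time $2^{O(n)}$ suffices (Remark \ref{Remark: toric}), so (2) is sharp in that case.

The closest earlier results concern general polytopes. Computing the volume \cite{DF88} or the centroid \cite{Rad07} of a polytope is $\#\mathsf P$-hard. Chan and Pak \cite{CP23} used hardness to exclude a simple description of the equality cases of the Alexandrov-Fenchel inequality, and Corollary \ref{Corollary: Intro}(1) follows their point of view. Those results do not apply to Fano manifolds. The moment polytope of a toric Fano manifold is unimodular at every vertex and has every facet at lattice distance one from the origin, so no parameter is left to adjust. Moreover, we are told only whether the barycenter is one given point. We know of no earlier complexity lower bound for the existence of canonical metrics.

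\begin{rmk}
Our statements concern the worst case as the dimension grows, and the implied constants are very large. They say nothing about a fixed dimension. All the manifolds constructed have large automorphism groups, and we leave open the corresponding question for Fano manifolds without vector fields.
\end{rmk}

Let us outline the proofs. We use bundles with fiber $(\IP^1)^k$ over products of projective spaces. The Futaki invariant of such a bundle is the mean of a polynomial weight on the cube $[-1,1]^k$. Every weight that occurs is positive and log-concave, so it cannot imitate a Boolean constraint directly. However, one of the allowed interactions between two variables has rank five. Antisymmetrizing five such interactions therefore produces a determinant \emph{exactly}, whatever the details of the weight. Networks of determinants are rich enough to compute $\gap(C)$. To isolate the antisymmetric parts we thread a parity constraint through the whole network. This device is adapted from the graphs of Cai, F\"urer and Immerman \cite{CFI92}, which Curticapean \cite{Cur23} used to filter homomorphism counts. It gives Theorem \ref{Theorem: Intro KE}.

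For Theorem \ref{Theorem: Intro KRS} we add a quadric threefold to the fiber, which turns the equation into an inequality. We then make the unknown symmetric part of the weight decay faster than the antisymmetric part, and tune the rest of the weight to within an exponentially small distance of the stability wall.

The paper is arranged as follows. Section \ref{Section: Preliminaries} collects the results we quote. Section \ref{Section: Bundles} introduces the bundles and determines their stability, and Section \ref{Section: Networks} develops determinant networks. Theorem \ref{Theorem: Intro KE} is proved in Section \ref{Section: KE}. Theorem \ref{Theorem: Intro KRS} and Corollary \ref{Corollary: Intro} are proved in Section \ref{Section: KRS}. One computation is postponed to the appendix.

\section{Preliminaries}\label{Section: Preliminaries}

\subsection{Notations and Conventions}
Varieties are defined over $\IC$. We put $I=[-1,1]$, and integrals over $I$ are taken with respect to the uniform probability measure. We write $\osc f=\max f-\min f$. Constants, including those implied by $O(\cdot)$, never depend on the circuit. The algorithms below contain finitely many such constants, which are fixed once and for all.

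A toric Fano manifold is presented by the primitive generators of the rays of its fan. The bundles of Section \ref{Section: Bundles} are presented by their twisting integers, written in unary. An algorithm is only required to answer correctly on valid inputs.

\subsection{Torus actions and K-stability}\label{Subsection: K-stability}
Let $X$ be a Fano manifold and let $\IT\subseteq\Aut(X)$ be a maximal torus. For a divisorial valuation $v$, put $\beta(v)=A_X(v)-S(v)$, where $A_X$ is the log discrepancy and $S$ is the expected vanishing order of $-K_X$. The Futaki invariant vanishes on $\IT$ if and only if the Duistermaat-Heckman measure of $-K_X$, with its canonical linearization, has barycenter zero. We use the following facts.

\begin{enumerate}
\item[(K1)] A toric $X$ is KE if and only if the Futaki invariant vanishes on $\IT$ \cite{Mab87,WZ04}.
\item[(K2)] If the Futaki invariant vanishes on $\IT$, then every KRS on $X$ is Einstein \cite{TZ02}.
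\item[(K3)] Suppose that the Futaki invariant vanishes on $\IT$. For $\IT$-invariant $v$, the number $\beta(v)$ is then unchanged by twisting, so it depends only on the restriction of $v$ to $\IC(X)^\IT$. Moreover, $X$ is KE if and only if $\beta(v)>0$ for every $\IT$-invariant divisorial $v$ whose restriction is non-trivial \cite{Li22,LXZ22}.
\end{enumerate}
Recall also that $X$ is K-unstable if $\beta(v)<0$ for some $v$. See \cite[Sections 2 and 3]{MW23} for these notions and their weighted versions.

\subsection{Counting classes}\label{Subsection: counting}
Circuits are built from NAND gates, and $|C|$ counts inputs and gates. Reductions are polynomial-time many-one reductions. Deciding whether $\gap(C)=0$ is complete for $\CeP$, and deciding whether $\gap(C)>0$ is complete for $\PP$. Equivalently, these classes consist of the conditions $F=0$ and $F>0$ for $F\in\GapP$. Here $\GapP$ is the class of sums, over all strings of a given polynomial length, of a polynomial-time computable integer function. It is closed under polynomially long sums and products \cite{FFK94}.

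The number $\gap(C)$ is even. From $C$ one easily builds a circuit of size $O(|C|)$ with gap $2\gap(C)-2$. This number is non-zero, and it is positive if and only if $\gap(C)>0$. So in proving Theorem \ref{Theorem: Intro KRS} we may assume $\gap(C)\ne0$.

\section{Fano bundles and their weights}\label{Section: Bundles}

Bundles of the kind below go back to Koiso and Sakane \cite{KS86}. Their stability is a weighted stability of the fiber; see \cite{AJL23} for the general theory.

\subsection{Weights}
Let $Q=\{u_1v_1+u_2v_2+z^2=0\}\subset\IP^4$. The torus $\IG_m^2$ acts on $Q$, with $u_i,v_i$ of opposite unit weights and $z$ of weight zero. The moment polytope of $-K_Q$ is
\[
\Diamond=\{\alpha\in\IR^2\mid |\alpha|\le3\},\qquad |\alpha|=|\alpha_1|+|\alpha_2|.
\]

\begin{defi}
A \emph{weight} in the variables $(\alpha,x)\in\Diamond\times I^k$ is a polynomial together with a factorization
\[
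g=\prod_{i=1}^r \ell_i^{\,c_i-1},
\]
where each $\ell_i$ is an affine form with integer coefficients, positive on $\Diamond\times I^k$, with constant term $c_i\ge2$.
\end{defi}

A product of weights is a weight. Given $g$, let $F=Q\times(\IP^1)^k$ and $B=\prod_i\IP^{c_i-1}$. The linear parts of the $\ell_i$ define a homomorphism from $\IG_m^r$ to the torus $\IG_m^{2+k}$ of $F$. Let $Y_g\to B$ be the $F$-bundle associated with the principal bundle $\prod_i(\IC^{c_i}\setminus0)\to B$. We choose the sign of the homomorphism so that
\begin{equation}\label{Formula: sections}
H^0(Y_g,-mK_{Y_g})=\bigoplus_u H^0(F,-mK_F)_u\otimes\bigotimes_{i}\Sym^{m\ell_i(u/m)}\IC^{c_i},
\end{equation}
where $u$ runs over the characters of $\IG_m^{2+k}$. If $g$ does not involve $\alpha$, the same construction with $F=(\IP^1)^k$ gives a toric manifold $X_g$.

Both manifolds are Fano. Indeed, $-K_{X_g}$ is ample on the fibers. On the section defined by a fixed point of $F$ of weight $u$, it has the positive multidegree $(\ell_i(u))_i$. So it is positive on all invariant curves. Likewise, $-K_{Y_g}$ is the restriction of an ample line bundle on the toric bundle with fiber $\IP^4\times(\IP^1)^k$.

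\subsection{Toric bundles}

\begin{lem}\label{Lemma: toric}
The manifold $X_g$ is KE if and only if $\int_{I^k}x_jg=0$ for all $j$.
\end{lem}
\begin{proof}
By \eqref{Formula: sections}, the moment polytope is
\[
\Big\{(x,y)\ \Big|\ x\in I^k,\ y_{it}\ge0,\ \sum_{t=1}^{c_i}y_{it}=\ell_i(x)\Big\},
\]
with origin at the point $x=0$, $y_{it}=1$. The fiber over $x$ has volume proportional to $g(x)$. If $\bar x$ is the mean of $x$, then the mean of $y_{it}$ is $\ell_i(\bar x)/c_i$. So the barycenter is the origin if and only if $\bar x=0$, and (K1) applies.
\end{proof}

\subsection{Quadric bundles}
We call $g$ \emph{balanced} if it is even in $\alpha_1$ and in $\alpha_2$, and if for each $j$ some change of signs of the variables $x$ preserves $g$ and reverses $x_j$. Let $\IE$ denote the mean with respect to $(3-|\alpha|)\,g\,\dif\alpha\,\dif x$, and put
\[
\Psi(g)=\IE|\alpha|-1 .
\]
That the stability of $Q$ depends on the weight was observed by Delcroix \cite{Del24}. We need the following form of this phenomenon.

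\begin{lem}\label{Lemma: quadric}
Let $g$ be balanced. The maximal torus of $\Aut(Y_g)$ acts with complexity one. If $\Psi(g)>0$, then $Y_g$ is KE. If $\Psi(g)\le0$, then $Y_g$ admits no KRS. If $\Psi(g)<0$, then $Y_g$ is K-unstable.
\end{lem}
\begin{proof}
The torus of $F$ and the lifts of the torus of $B$ generate a torus $\IT$ with $\IC(Y_g)^\IT=\IC(u_1v_1/u_2v_2)$. A larger torus would make $Y_g$ toric. Its action would descend to $B$, and the fiber over a fixed point would be toric. This is impossible because $Q$ is not toric. So $\IT$ is maximal.

The space $H^0(Q,-mK_Q)_{m\alpha}$ is the product of a fixed monomial with the space of forms of degree $\lfloor m(3-|\alpha|)/2\rfloor$ in $u_1v_1$ and $u_2v_2$. The monomial contains $u_i$ to the power $m\max(\alpha_i,0)$ and $z$ to a power at most one. By \eqref{Formula: sections}, the Duistermaat-Heckman measure projects to a multiple of $(3-|\alpha|)g\,\dif\alpha\,\dif x$. This has mean zero since $g$ is balanced. As in Lemma \ref{Lemma: toric}, the Futaki invariant vanishes on $\IT$.

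By (K2) and (K3), it remains to compute $\beta$ for one invariant prime divisor over each point of the quotient $\IP^1$. Put $\mu_i=\IE|\alpha_i|$ and $h=(3-\mu_1-\mu_2)/4$. Binary forms of degree $d$ have mean vanishing order $d/2$ at any point. The divisor $\{z=0\}$ has multiplicity two in its fiber. Hence
\[
S(\{u_i=0\})=\frac{\mu_i}2+h,\qquad S(\{z=0\})=2h,
\]
while $S=h<1$ for the fibers over all other points. This gives
\[
\beta(\{u_1=0\})=\frac{1-\mu_1+\mu_2}4,\qquad
\beta(\{z=0\})=\frac{\Psi(g)}2,
\]
and the formula for $u_2$ is symmetric. Since $g$ is log-concave and even in $\alpha_1$, it is non-increasing in $|\alpha_1|$. So the mean of $|\alpha_1|$, conditioned on all other variables, is at most $(3-|\alpha_2|)/3$. Thus $0<\mu_1\le1$, and likewise $0<\mu_2\le1$. Only $\beta(\{z=0\})$ can therefore fail to be positive.
\end{proof}

\section{Determinant networks}\label{Section: Networks}

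This section is linear algebra. We introduce integrals that compute contractions of the alternating tensor, in the manner of Penrose's diagrams \cite{Pen71}, and show that they can compute $\gap(C)$.

\subsection{Wires, caps and vertices}
Let $U$ be the $\IQ$-vector space with basis $1,t^2,t^4,t^6,t^8$. The \emph{wire} is the weight
\[
K(s,t)=\prod_{\pm,\pm}(3\pm s\pm t)^2=\big(T^2-2(S+9)T+(S-9)^2\big)^2,
\qquad S=s^2,\ T=t^2 .
\]
For $0\le j\le4$, the coefficient of $T^{4-j}$ has degree exactly $j$ in $S$; the leading coefficients are $1,-4,6,-4,1$. Thus $K$ is a non-degenerate symmetric element of $U\otimes U$. Let $\la\,,\ra$ be the inverse bilinear form on $U$.

The quadratic inside the square equals $81-18(S+T)+(S-T)^2$. On $[0,1]^2$ it is at least $45$, and its $S$-derivative is at most $20$ in absolute value. Hence
\begin{equation}\label{Formula: wire bound}
|\partial_S\log K|\le 8/9 .
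\end{equation}

The polynomial $4-t^2=(2+t)(2-t)$ is also a weight. The \emph{caps} are the vectors
\[
w_j(s)=\int K(s,t)(4-t^2)^j\,\dif t\ \in U,\qquad j\ge0 .
\]
Finally, put $V(t)=\prod_{1\le i<j\le5}(t_j^2-t_i^2)$ and
\[
\Delta(f_1,\dots,f_5)=\int_{I^5}V(t)\prod_i f_i(t_i)\,\dif t
=\det\Big(\int t^{2j-2}f_i\,\dif t\Big)_{i,j}.
\]
This alternating form on $U$ is non-zero, since its value on the monomial basis is a Gram determinant.

\begin{defi}
A \emph{network} is a non-empty finite set of vertices, each with five ordered variables called \emph{ports}. Each port is either joined by a wire to one other port, or given a cap, or joined by a wire to its own external variable. In the last case it is called a \emph{leg}. The \emph{value} of the network is the integral, over all ports, of the product of the wires, the caps, and one factor $V$ for each vertex. With $d$ legs, the value lies in $U^{\otimes d}$. A tensor is \emph{realizable} if a non-zero multiple of it is the value of a network.
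\end{defi}

Disjoint union of networks gives the tensor product of their values. Merging two legs into one wire contracts the two factors by $\la\,,\ra$. Replacing a leg by a cap contracts that factor with $w_j$. Exchanging two ports of a vertex changes the sign of the value. A single vertex with five legs realizes a generator of $\bigwedge^5U$.

\subsection{Realizable tensors}

\begin{lem}\label{Lemma: vectors}
Every non-zero vector of $U$ is realizable.
\end{lem}
\begin{proof}
Let $\lambda\ne0$ be a linear form on $U$. Then $\lambda(w_j)=\int q(t)(4-t^2)^j\,\dif t$ for an even polynomial $q\ne0$. Since $q$ has constant sign in a punctured neighborhood of $0$, this integral is non-zero for $j\gg0$. So each hyperplane contains $w_j$ for only finitely many $j$. We can therefore choose six caps in general position in $\IP(U)$, one after another.

Let $\Sigma\subseteq\IP(U)$ consist of the classes of caps and of realizable vectors. Contracting a generator of $\bigwedge^5U$ with four independent vectors gives a non-zero vector orthogonal to them. So the pole of a hyperplane spanned by points of $\Sigma$ is realizable. Applying this twice, we see that $\Sigma$ contains the intersection of any four independent hyperplanes spanned by points of $\Sigma$.

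Any subspace spanned by points of $\Sigma$ is an intersection of such hyperplanes. Hence, if two such subspaces meet in a single point, that point is in $\Sigma$. Joins and intersections generate all rational points from a projective frame; this is the classical net of rationality \cite{VY10}. So $\Sigma=\IP(U)$. Every point is now the pole of a hyperplane spanned by points of $\Sigma$, and is therefore realizable.
\end{proof}

Fix an orthogonal basis $e_1,\dots,e_5$ of $U$. Let $W$ be the span of $e_1,e_2,e_3$ and $\Pi$ the span of $e_1,e_2$. We identify $U\otimes U$ with the endomorphisms of $U$ by means of $\la\,,\ra$.

\begin{lem}\label{Lemma: copy}
Every non-degenerate element of $\Pi\otimes\Pi$ is realizable, and so is $e_1^{\otimes3}+e_2^{\otimes3}$.
\end{lem}
\begin{proof}
Contracting with $e_4$ and $e_5$ realizes $e_1\wedge e_2\wedge e_3$, which defines a cross product on $W$. For $u,v\in W$, the map $f\mapsto v\times(u\times f)$ is a fixed non-zero multiple of $f\mapsto\la v,f\ra u-\la v,u\ra f$. So if $\la u,v\ra\ne0$, Lemma \ref{Lemma: vectors} shows that the projection of $W$ onto $v^\perp$ along $u$, extended by zero on $W^\perp$, is realizable.

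These projections induce all the perspectivities between lines of the plane $\IP(W)$. Every projectivity between two lines is a product of perspectivities \cite{VY10}. Hence every isomorphism between two planes of $W$ is the restriction of a realizable endomorphism. Composing the orthogonal projection onto $\Pi$ with an automorphism of $\Pi$ proves the first assertion.

For $i=1,2,3$, project the $i$-th factor of $e_1\wedge e_2\wedge e_3$ orthogonally onto $e_i^\perp$. Only the two derangements survive, leaving
\[
e_2\otimes e_3\otimes e_1+e_3\otimes e_1\otimes e_2 .
\]
Suitable isomorphisms from the three planes $e_i^\perp\subset W$ to $\Pi$ carry this tensor to $e_1^{\otimes3}+e_2^{\otimes3}$.
\end{proof}

\subsection{Encoding a circuit}

\begin{thm}\label{Theorem: network}
From a circuit $C$ one can construct in polynomial time a network $\CN_C$ without legs, with $N$ vertices, $2\le N=O(|C|)$, whose value is $\kappa\gap(C)$ for some $\kappa\ge2^{-O(N)}$. Its caps belong to a fixed finite set.
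\end{thm}
\begin{proof}
We may assume that every input is used by a gate. Attach a bit to each input and each gate. A gate forbids four of the eight patterns $(a_1,a_2,a_3)$ of its three bits $\sigma_1,\sigma_2,\sigma_3$. The indicator function of avoiding one pattern is
\[
1-\prod_{i=1}^3[\sigma_i=a_i]=\sum_{\tau\in\{0,1\}}(-1)^\tau\prod_{i=1}^3M_{a_i}(\tau,\sigma_i),
\]
where $M_a(0,\sigma)=1$ and $M_a(1,\sigma)=[\sigma=a]$. Both matrices $M_a$ are invertible. Introduce one bit $\tau$ for each forbidden pattern, and give the output bit the sign $+1$ or $-1$ according as it accepts or rejects. We obtain
\[
\gap(C)=\sum_{\sigma}\ \prod_{v}f_v(\sigma_v)\prod_{vv'}M_{vv'}(\sigma_v,\sigma_{v'}),
\]
a sum over all assignments of bits to the vertices of a graph of size $O(|C|)$. Each $f_v$ takes values in $\{\pm1\}$, and each edge matrix is $M_0$ or $M_1$.

Label the basis $e_1,e_2$ of $\Pi$ by the two values of a bit, and let $e_\sigma^*\in\Pi$ be the dual basis. The sum is the contraction of the vertex tensors $\sum_\sigma f_v(\sigma)e_\sigma^{\otimes\deg v}$ with the edge tensors $\sum M_{vv'}(\sigma,\sigma')e^*_\sigma\otimes e^*_{\sigma'}$. A vertex tensor is obtained by joining $O(\deg v)$ copies of $e_1^{\otimes3}+e_2^{\otimes3}$ into a tree, using $\sum e_\sigma^*\otimes e_\sigma^*$, and attaching one vector.

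Thus $\gap(C)$ is a contraction of $O(|C|)$ tensors from a fixed finite list. By Lemmas \ref{Lemma: vectors} and \ref{Lemma: copy}, each of them is realized by a fixed network. After exchanging two ports if necessary, the factor of proportionality is positive. Gluing these networks gives $\CN_C$.
\end{proof}

\section{K\"ahler-Einstein metrics on toric Fano manifolds}\label{Section: KE}

Wires are weights, and a cap is obtained from a weight by integrating out one variable. The factor $V$ changes sign, so it is not a weight. The next lemma, proved in the appendix, provides a substitute.

\begin{lem}\label{Lemma: gadget}
For $q\in\{2,3,4\}$ there is a weight $G_q=E_q+O_q$ in the variables $(t,p)\in I^5\times I^q$ with the following properties.
\begin{enumerate}
\item $E_q$ is even in every variable, while $O_q$ is even in each $t_i$ and odd in each $p_j$.
\item $E_q>0$ and $|O_q|\le E_q/2$.
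\item There is a polynomial $r_q$, positive on $I^q$, such that for all $f_1,\dots,f_5\in U$,
\[
\int_{I^5}O_q(t,p)\prod_if_i(t_i)\,\dif t=p_1\cdots p_q\,r_q(p)\,\Delta(f_1,\dots,f_5).
\]
\end{enumerate}
\end{lem}

\subsection{Threading a network}\label{Subsection: threading}
Consider a network with vertices $1,\dots,N$, where $N\ge2$. Take disjoint sets $P_0,\dots,P_N$ of new variables, with $|P_0|\le1$, $P_N=\emptyset$, and $|P_v|=2$ for $0<v<N$. At the vertex $v$, replace $V(t)$ by $G_q(t,p)$, where $p$ lists $P_{v-1}\cup P_v$. Replace each cap by its integrand, with its own variable. The resulting product is a weight, which we call a \emph{threading} of the network.

A threading is even in every port, cap variable and external variable. For $0<v<N$, it is invariant under reversing both variables of $P_v$.

Now expand each $G_q$ as $E_q+O_q$ and integrate over $P_1,\dots,P_{N-1}$. A term with $E$ at a vertex and $O$ at the next, or conversely, is odd in a shared variable and disappears. So only two terms remain: the \emph{even term}, with $E$ at every vertex, and the \emph{odd term}, with $O$ at every vertex. Since wires lie in $U\otimes U$ and caps in $U$, Lemma \ref{Lemma: gadget}(3) applies at each vertex. Integrating the odd term over the ports and cap variables therefore gives
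\begin{equation}\label{Formula: odd term}
(\text{value of the network})\cdot\prod_{p\in P_0}p\cdot\prod_{0<v<N}\ \prod_{p\in P_v}p^2\cdot\prod_{v=1}^N r_q(P_{v-1}\cup P_v).
\end{equation}

\subsection{The toric theorem}

\begin{thm}\label{Theorem: KE}
Let $g$ be the threading of $\CN_C$ with $P_0=\{x_0\}$, and let $X_C=X_g$. Then $\dim X_C=O(|C|)$, and $X_C$ is KE if and only if $\gap(C)=0$. The KE problem for toric Fano manifolds is $\CeP$-complete.
\end{thm}
\begin{proof}
The weight $g$ has $O(N)$ variables and $O(N)$ affine factors, all with bounded coefficients. So $\dim X_C=O(N)$, and the polytope in Lemma \ref{Lemma: toric} can be written down in polynomial time. By the symmetries of a threading, every variable other than $x_0$ has mean zero. The even term does not contribute to $\int x_0g$. By \eqref{Formula: odd term}, the odd term contributes $\kappa\gap(C)$ times the integral of a function that is positive almost everywhere. Lemma \ref{Lemma: toric} gives the first assertion, and with it $\CeP$-hardness.

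To see that the problem lies in $\CeP$, let $\mathbf P\subset\IR^n$ be the moment polytope of any toric Fano manifold. The sum of the $j$-th coordinates of the lattice points of $m\mathbf P$ is a polynomial in $m$ of degree at most $n+1$. Its coefficient of $m^{n+1}$ is $\int_{\mathbf P}u_j\,\dif u$. For $m\le n+2$, these lattice points have polynomial bit length and can be recognized in polynomial time, so the sums are $\GapP$ functions. Taking the $(n+1)$-st finite difference shows that $J_j=(n+1)!\int_{\mathbf P}u_j\,\dif u$ is in $\GapP$. By (K1), the manifold is KE if and only if $\sum_jJ_j^2=0$.
\end{proof}

\begin{rmk}\label{Remark: toric}
The polytope $\mathbf P$ has at most $3n$ facets \cite{Cas06}. Its vertices can therefore be listed, and its barycenter computed by Brion's formula \cite{Bri88}, in time $2^{O(n)}$ times a polynomial in the length of the input.

The manifolds $X_C$ are all very close to being KE. By Lemma \ref{Lemma: gadget}(2), the mean $\bar x_0$ satisfies $|\bar x_0|\le2^{-N}$. The toric formula for the stability threshold \cite{BJ20} gives $\delta(X_C)=1/(1+|\bar x_0|)$.
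\end{rmk}

\section{K\"ahler-Ricci solitons on Fano manifolds of complexity one}\label{Section: KRS}

By Lemma \ref{Lemma: quadric}, we need a balanced weight $g$ for which $\Psi(g)$ has the sign of $\gap(C)$. There are two new difficulties. The even term of a threading now contributes, and we cannot compute it. Also, the odd term is exponentially small, while no symmetry places the rest of the weight on the wall $\Psi=0$. We treat these in Sections \ref{Subsection: damping} and \ref{Subsection: tuning}. Throughout we assume $\gap(C)\ne0$.

\subsection{Transfer operators}
Even functions of $s,t\in I$ are regarded as functions of $S=s^2$ and $T=t^2$, and primes denote derivatives in these variables. For positive smooth functions we write $m\preceq\tilde m$ if $\tilde m/m$ is non-decreasing. This is the likelihood ratio order of statistics.

Let $k(S,T)$ be positive and smooth on $[0,1]^2$, with
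\[
0<a\le\epsilon\,\partial_S\partial_T\log k\le b
\]
for a sign $\epsilon$. Put $\CT m(S)=\int k(S,t^2)m(t^2)\,\dif t$. Given $m$ and $\tilde m$, let $\rho=\log(\tilde m/m)$ and $\rho_1=\log(\CT\tilde m/\CT m)$. Subscripts $S,\tau$, with $0\le\tau\le1$, refer to the probability measure proportional to $k(S,t^2)\,m\,e^{\tau\rho}\,\dif t$.

\begin{lem}\label{Lemma: transfer}
The following hold.
\begin{enumerate}
\item $|(\log\CT m)'|\le\max|\partial_S\log k|$.
\item $|\rho_1'|\le b\cdot\max|\rho'|\cdot\max\Var_{S,\tau}(T)$.
\item If $m\preceq\tilde m$, then
$\epsilon\rho_1'(S)\ge a\,(\IE_{S,1}T-\IE_{S,0}T)\ge a\cdot\min\rho'\cdot\min\Var_{S,\tau}(T)$.
\end{enumerate}
\end{lem}
\begin{proof}
We have $(\log\CT m)'=\IE_{S,0}\,\partial_S\log k$, which gives (1). Differentiating in $\tau$ gives
\[
\rho_1'=\int_0^1\Cov_{S,\tau}(\partial_S\log k,\rho)\,\dif\tau,
\qquad
\IE_{S,1}T-\IE_{S,0}T=\int_0^1\Cov_{S,\tau}(T,\rho)\,\dif\tau .
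\]
Parts (2) and (3) now follow from the identity
\begin{equation}\label{Formula: covariance}
2\Cov(f_1,f_2)=\IE\big[(f_1(T)-f_1(\tilde T))(f_2(T)-f_2(\tilde T))\big],
\end{equation}
where $\tilde T$ is an independent copy of $T$.
\end{proof}

\subsection{Damping the even term}\label{Subsection: damping}
The \emph{marginal} of a weight in a variable $s$ is its integral over all other variables, taken up to a positive constant.

\begin{lem}\label{Lemma: damping}
Fix $\eta>0$. From $C$ one can construct in polynomial time a balanced weight $g_C$, not involving $\alpha$, and a polynomial $e_0\in U$ that is positive on $I$. The weight has $O(N)$ variables, including one called $s$, and $O(N)$ affine factors with bounded coefficients. Its marginal $h$ in $s$ is even. Moreover, there are a positive even function $e$ and a number $\theta\ge2^{-O(N)}$ such that:
\begin{enumerate}
\item $|h'/h|\le8/9$ and $|e'/e|\le8/9$;
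\item $-\sgn(\gap(C))\cdot(\log(h/e))'\ge\theta$ on $[0,1]$;
\item $\osc\log(e/e_0)\le\eta\theta$.
\end{enumerate}
\end{lem}
\begin{proof}
For a large integer $c$, let $D(p,q)=(1-(p-q)^2/c^2)^{c-1}$, which is a constant multiple of a weight. Write $D=D_0+D_1$, where $D_0$ is even in both variables and $D_1$ is odd in both. Then $|D_1|\le D_0\le1$ on $I^2$. With $\lambda=(c-1)/c^2$, we have $\log D=-\lambda(p-q)^2+O(c^{-3})$ uniformly on bounded subsets of $\IC^2$. Hence
\[
D_0=\exp\big({-\lambda}(p^2+q^2)\big)\big(1+2\lambda^2p^2q^2+O(c^{-3})\big),
\qquad
D_1=\frac{2pq}{c}\big(1+O(c^{-1})\big).
\]
By the Cauchy estimates, the mixed derivative of $\log D_0$ in $(p^2,q^2)$ is $2c^{-2}(1+O(c^{-1}))$. Since $D_0=1+O(c^{-1})$, its transfer operator sends any positive function to one that is constant up to a factor $1+O(c^{-1})$. For such functions, the variances in Lemma \ref{Lemma: transfer} are $4/45+O(c^{-1})$, because $4/45$ is the variance of $t^2$ for uniform $t$. As $8/45<1/5$ and $4/9>2/5$, we can fix $c$ such that
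\begin{equation}\label{Formula: rates}
b\cdot\max\Var\le\frac1{5c^2},
\qquad
\Big(\frac13\min\frac{D_1}{pq}\Big)^2\ge\frac2{5c^2}.
\end{equation}

By Lemma \ref{Lemma: vectors}, there is a fixed network $\CN_0$ with one leg whose value is a negative multiple of $s^2$. Thread $\CN_0\sqcup\CN_C$ with $P_0=\emptyset$, listing the vertices of $\CN_0$ first. Exactly one pair of variables is shared by $\CN_0$ and $\CN_C$. Replace this pair by two strings $p_0,\dots,p_L$ and $\tilde p_0,\dots,\tilde p_L$. Let the last vertex of $\CN_0$ use $(p_0,\tilde p_0)$, let the first vertex of $\CN_C$ use $(p_L,\tilde p_L)$, and multiply by
\[
\prod_{i=1}^L D(p_{i-1},p_i)\,D(\tilde p_{i-1},\tilde p_i).
\]
This defines $g_C$. It is balanced, since reversing both strings preserves it.

By parity, the marginal again has only two terms. One uses only the $E_q$ and $D_0$, and the other uses only the $O_q$ and $D_1$. Call the first $e$. As in \eqref{Formula: odd term}, the second is a multiple of the value of the network, so
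\[
h(S)=e(S)-\gamma\gap(C)\,S,\qquad\gamma>0 .
\]
In the odd term each string variable $p$ contributes a factor $p^2$, whose mean is $1/3$. So \eqref{Formula: rates} gives $\gamma\ge2^{-O(N)}(2/(5c^2))^L$. Also $e\le2^{O(N)}$, because $D_0\le1$. Put $\theta=\gamma/(18\max e)$. Then
\begin{equation}\label{Formula: theta}
\theta\ge2^{L-O(N)}(5c^2)^{-L}.
\end{equation}

Both $e$ and $h$ are integrals of $K(s,t)$ against positive functions of $t$. So (1) follows from \eqref{Formula: wire bound}. Further, $h\le2e$, since $|O_q|\le E_q$ and $|D_1|\le D_0$. Hence (2) follows from
\[
\Big(\log\frac he\Big)'=-\gamma\gap(C)\,\frac{1-Se'/e}{h},
\qquad 1-\frac{Se'}e\ge\frac19 .
\]

Let $D_0^{(L)}(p_0,p_L)$ be the $L$-fold iterated kernel. The function $e$ has the form
\[
e(S)=\int A(S,p_0,\tilde p_0)\,D_0^{(L)}(p_0,p_L)\,D_0^{(L)}(\tilde p_0,\tilde p_L)\,F_C(p_L,\tilde p_L),
\]
where $A>0$ is a fixed polynomial and only $F_C>0$ depends on $\CN_C$. Define $e_0$ by the same formula with $F_C=1$. Since $D_0$ is a fixed rational polynomial, $e_0$ can be computed exactly in time polynomial in $L$.

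Take two values of $p_L$ and apply Lemma \ref{Lemma: transfer}(2) a total of $L-1$ times, starting from the two functions $D_0(\cdot,p_L)$. By \eqref{Formula: rates}, the logarithm of the ratio of the two functions $D_0^{(L)}(\cdot,p_L)$ has oscillation $O((5c^2)^{-L})$. Hence $D_0^{(L)}$ is a function of $p_0$ times a function of $p_L$, up to a factor $\exp O((5c^2)^{-L})$. Therefore
\[
\osc\log(e/e_0)=O\big((5c^2)^{-L}\big),
\]
whatever $F_C$ is. By \eqref{Formula: theta}, this gives (3) when $L$ is a sufficiently large fixed multiple of $N$. For this $L$ we have $\theta\ge2^{-O(N)}$.
\end{proof}

\subsection{Tuning to the wall}\label{Subsection: tuning}
Write $\alpha_1=3s_0$. For a positive function $m$ of $S=s_0^2$, let $\Phi(m)$ be the mean of $|\alpha|-1$ on $\Diamond$ with respect to
\[
(3-|\alpha|)\,\varpi(\alpha_2)\,m\,\dif\alpha,\qquad\varpi(\alpha_2)=(16-\alpha_2^2)^3 .
\]
Note that $\varpi$ is a weight. The number $\Phi(m)$ is also the mean of $\psi(S)$, where $\psi$ is the conditional mean of $|\alpha|-1$ given $\alpha_1$. The function $\psi$ does not depend on $m$.

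\begin{lem}\label{Lemma: Phi}
The function $\psi$ is strictly increasing, and $\psi(0)<0<\Phi(1)$. Moreover, with $\rho=\log(\tilde m/m)$:
\begin{enumerate}
\item $|\Phi(\tilde m)-\Phi(m)|\le\osc\rho$;
\item if $m\preceq\tilde m$, then $\Phi(\tilde m)-\Phi(m)\ge\nu\min\rho'$, where $\nu>0$ depends only on an upper bound for $\osc\log m$ and $\osc\log\tilde m$.
\end{enumerate}
\end{lem}
\begin{proof}
Given $|\alpha_1|=y$, the variable $r=|\alpha|$ has density proportional to $(3-r)\varpi(r-y)$ on $[y,3]$. Since $\varpi$ is log-concave, these densities increase with $y$ in the likelihood ratio order. They are distinct, so $\psi$ is strictly increasing. The density $3-r$ on $[0,3]$ has mean $1$, and $\varpi$ is strictly decreasing there, so $\psi(0)<0$. Integrating over $\alpha_1$ first, we get $\Phi(1)>0$ from
\[
\int_y^3(r-1)(3-r)\,\dif r=\frac{y(3-y)^2}3>0,\qquad 0<y<3 .
\]
Finally, $\Phi(\tilde m)-\Phi(m)=\int_0^1\Cov_\tau(\psi,\rho)\,\dif\tau$, where the covariance is taken for $me^{\tau\rho}$. Since $\osc\psi\le3$, this gives (1). Part (2) follows from \eqref{Formula: covariance}, because these measures are uniformly comparable to the one for $m=1$, for which $\Cov(\psi,S)>0$.
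\end{proof}

We use two more weights,
\[
\Lambda(s,t)=\prod_{\pm,\pm}(c_1\pm3s\pm3t)^{c_1-1},
\qquad
f(s)=(c_2^2-9s^2)^{c_2-1}.
\]
They remain weights when $s=s_0=\alpha_1/3$. Put $\varepsilon=9/c_1^2$. Then $\Lambda$ is a constant times $R^{c_1-1}$, where $R=1-2\varepsilon(S+T)+\varepsilon^2(S-T)^2$, and
\[
R^2\,\partial_S\partial_T\log R=-2\varepsilon^2R-4\varepsilon^2\big(1-\varepsilon^2(S-T)^2\big)<0 .
\]
So Lemma \ref{Lemma: transfer} applies to $\Lambda$ with $\epsilon=-1$. From now on $\CT$ denotes the transfer operator of $\Lambda$. It reverses the order $\preceq$.

As $c_1\to\infty$, the function $\Lambda/\Lambda(0,0)$ tends to $1$ together with its derivatives. We fix $c_1$ so large that $b\le1$ and
\begin{equation}\label{Formula: start}
\Phi(\CT m\cdot\CT\tilde m)>0\quad\text{for all positive }m,\tilde m .
\end{equation}
This is possible by Lemmas \ref{Lemma: transfer}(1) and \ref{Lemma: Phi}. The integer $c_2$ is fixed in the next proof.

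For a tuple $\mathbf n=(n_0,\dots,n_M)$ of non-negative integers, define
\[
m_M=f^{n_M},\qquad m_j=f^{n_j}\,\CT m_{j+1}\quad(0\le j<M).
\]
Thus $m_0=m_0(\mathbf n)$ is the marginal in $s_0$ of the chain
\[
g_{\mathbf n}=\prod_{j=0}^Mf(s_j)^{n_j}\prod_{j=1}^M\Lambda(s_{j-1},s_j).
\]

\begin{lem}\label{Lemma: tuning}
There are integers $c_2$ and $\bar n$ with the following property. Given $M$ and a positive $e_0\in U$, one can compute $\mathbf n\in\{0,\dots,\bar n\}^{M+1}$ such that
\[
|\Phi(\CT e_0\cdot m_0(\mathbf n))|=O(4^{-M}).
\]
The time needed is polynomial in $M$ and in the bit length of $e_0$.
\end{lem}
\begin{proof}
Call a function \emph{free} if it is $1$ or of the form $\CT m$ with $m>0$. By Lemma \ref{Lemma: transfer}(1), free functions have uniformly bounded logarithmic derivative. So there is $\mu>0$ such that the mean of $T$ under $\Lambda(s,t)m\,\dif t$ is at least $2\mu$ for all $s$ and all free $m$. Since $(\log f)'=O(1/c_2)$, we can fix $c_2$ with $|(\log f)'|\le a\mu$.

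As $n\to\infty$, the powers $f^n$ concentrate at $0$. Fix $\bar n$ so large that, for all $s$ and all free $m,\tilde m$, the mean of $T$ under $\Lambda(s,t)f^{\bar n}m\,\dif t$ is at most $\mu$, and $\Phi(f^{\bar n}m\tilde m)<0$. The second requirement can be met because $\psi(0)<0$. By Lemma \ref{Lemma: transfer}(3), the ratio $\CT(f^{\bar n}m)/\CT m$ then has logarithmic derivative at least $a\mu$. Hence
\begin{equation}\label{Formula: covering}
f\,\CT m\ \preceq\ \CT m\ \preceq\ f\,\CT(f^{\bar n}m)\qquad\text{for all free }m .
\end{equation}

Call two tuples \emph{opposite} if $\Phi(\CT e_0\cdot m_0)$ is positive for exactly one of them. We choose $n_0,n_1,\ldots\in\{1,\dots,\bar n\}$ in turn, so that
\[
(n_0,\dots,n_j,0,\dots,0)\quad\text{and}\quad(n_0,\dots,n_j-1,0,\dots,0)
\]
are opposite for each $j$. For $j=0$ this is possible by \eqref{Formula: start} and the choice of $\bar n$.

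Suppose it has been done for some $j<M$. Consider the three tuples that begin with $n_0,\dots,n_{j-1}$, continue with
\[
(n_j,0),\qquad(n_j-1,0),\qquad(n_j,\bar n),
\]
and end with zeros. By \eqref{Formula: covering}, their functions $m_j$ increase in this order. The number $\Phi(\CT e_0\cdot m_0)$ is a monotone function of $m_j$, because $\CT$ reverses $\preceq$ and $\Phi$ is monotone. The first two tuples are opposite, so the first and third are opposite as well. A suitable $n_{j+1}$ therefore exists.

At $j=M$ we have two opposite tuples whose functions $m_M$ differ by the factor $f$. Apply Lemma \ref{Lemma: transfer}(2) a total of $M$ times, with $b\le1$ and $\Var\le1/4$. The logarithm of the ratio of the two functions $m_0$ then has oscillation $O(4^{-M})$, and Lemma \ref{Lemma: Phi}(1) gives the estimate.

The procedure evaluates $\Phi$ for $O(M)$ tuples. All the $m_j$ are polynomials of bounded degree with rational coefficients of bit length $O(M)$. So each evaluation can be done exactly in polynomial time.
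\end{proof}

\subsection{The soliton theorem}

\begin{thm}\label{Theorem: KRS}
From a circuit $C$ with $\gap(C)\ne0$ one can construct in polynomial time a balanced weight $g$ such that $Y_C=Y_g$ has dimension $O(|C|)$ and the following holds. If $\gap(C)>0$, then $Y_C$ is KE. If $\gap(C)<0$, then $Y_C$ is K-unstable and admits no KRS. Deciding whether $Y_g$ admits a KRS, for a balanced weight $g$, is $\PP$-complete.
\end{thm}
\begin{proof}
Take $g_C,h,e,e_0,\theta$ from Lemma \ref{Lemma: damping} and $\mathbf n$ from Lemma \ref{Lemma: tuning}, with $\eta$ and $M$ to be chosen. Set
\[
g=\varpi(\alpha_2)\cdot\Lambda(s_0,s)\cdot g_C\cdot g_{\mathbf n}.
\]
This weight is balanced, and $\Psi(g)=\Phi(\CT h\cdot m_0)$. Put $\varsigma=\sgn\gap(C)$.

By Lemma \ref{Lemma: damping}(1), the variances in Lemma \ref{Lemma: transfer} for the pair $e,h$ are bounded below by a positive constant. So Lemmas \ref{Lemma: damping}(2) and \ref{Lemma: transfer}(3) show that $\varsigma\,(\log(\CT h/\CT e))'$ is at least a positive constant times $\theta$. The logarithms of $\CT h$, $\CT e$ and $m_0$ have bounded oscillation. Thus Lemma \ref{Lemma: Phi}(2) gives a constant $\nu_0>0$, independent of $\eta$ and $M$, with
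\[
\varsigma\big(\Phi(\CT h\cdot m_0)-\Phi(\CT e\cdot m_0)\big)\ge3\nu_0\theta .
\]
Since $\CT$ has a positive kernel, $\osc\log(\CT e/\CT e_0)\le\osc\log(e/e_0)\le\eta\theta$. By Lemmas \ref{Lemma: Phi}(1) and \ref{Lemma: tuning},
\[
|\Phi(\CT e\cdot m_0)|\le\eta\theta+O(4^{-M}).
\]
Take $\eta=\nu_0$. As $\theta\ge2^{-O(N)}$, the last term is at most $\nu_0\theta$ when $M$ is a sufficiently large fixed multiple of $N$. Then $\varsigma\Psi(g)\ge\nu_0\theta>0$, and Lemma \ref{Lemma: quadric} gives the stated alternative. The weight has $O(N)$ variables and $O(N)$ affine factors with bounded coefficients, so $\dim Y_C=O(|C|)$. By Section \ref{Subsection: counting}, this proves $\PP$-hardness.

For any balanced $g$, Lemma \ref{Lemma: quadric} says that $Y_g$ has a KRS if and only if
\[
\int(\alpha_1+\alpha_2-1)(3-\alpha_1-\alpha_2)\,g\,\dif\alpha\,\dif x>0,
\]
where the integral is over the part of $\Diamond\times I^k$ with $\alpha_1,\alpha_2\ge0$. The integrand is a product of $d$ affine forms, with $d$ polynomial in the length of the input. Expand it by choosing one term from each form. The integral of each resulting monomial is computable in polynomial time, and it becomes an integer after multiplication by $((d+2)!)^{k+1}$. So the condition is the positivity of a $\GapP$ function, and the problem is in $\PP$.
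\end{proof}

\begin{rmk}
The same hardness holds in every positive complexity, and for solitons that are not Einstein. The product of $Y_C$, $k-1$ copies of $Q$ and the blowup of $\IP^2$ at a point has complexity $k$. It carries a non-Einstein product soliton if $\gap(C)>0$. Its soliton candidate is tangent to the last factor, so the weighted $\beta$-invariant of the divisor $\{z=0\}$ of $Y_C$ is still $\Psi(g)/2$. Hence there is no soliton if $\gap(C)<0$.
\end{rmk}

\begin{proof}[Proof of Corollary \ref{Corollary: Intro}]
(1) Both problems are $\CeP$-hard, since $\CeP\subseteq\PP$. By Toda's theorem \cite{Tod91}, $\PH\subseteq\mathsf P^{\#\mathsf P}$. The latter class is contained in $\NP^{\CeP}$, because the answers of a counting oracle can be guessed and then verified. So if either problem lies in some level of $\PH$, then all of $\PH$ lies in the next level.

(2) Let $\varphi$ be a 3-CNF formula with $m$ clauses. Add an input $y$ and let $C=\varphi\vee y$. Then $|C|=O(m)$, and $\gap(C)$ is twice the number of satisfying assignments of $\varphi$. So $\varphi$ is satisfiable if and only if $X_C$ is not KE, and if and only if $Y_C$ admits a KRS. Both manifolds have dimension $O(m)$. An algorithm as in (2) would decide 3-SAT in time $2^{o(m)}$. By the sparsification lemma \cite{IPZ01}, this contradicts the Exponential Time Hypothesis.
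\end{proof}

\appendix
\section{Proof of Lemma \ref{Lemma: gadget}}

For $\omega=(\sigma,\epsilon,\eta)\in S_5\times\{\pm1\}^q\times\{\pm1\}^5$, put
\[
L_\omega(t,p)=\sum_{j=1}^q\epsilon_jp_j+\sum_{i=1}^5\eta_i\,\sigma(i)\,t_i,
\qquad
\chi(\omega)=\sgn(\sigma)\,\epsilon_1\cdots\epsilon_q .
\]
For an integer $c\ge20$, the two polynomials
\[
G^\pm=\prod_{\chi(\omega)=\pm1}(c+L_\omega)^{c-1}
\]
are weights. Reversing a variable $t_i$ preserves each of them. Reversing a variable $p_j$, or exchanging two of the $t_i$, interchanges them. Put $E=(G^++G^-)/2$ and $O^+=(G^+-G^-)/2$. These have the parities required in (1), $E$ is positive, and $O^+$ is alternating in $t$.

We determine $O^+$ for large $c$. The function
\[
H=\sum_\omega\chi(\omega)\log(1+L_\omega)
\]
is analytic near the origin and has the same symmetries as $O^+$. So it vanishes on the hyperplanes $p_j=0$ and $t_i=\pm t_j$. Hence $H=V(t)\,p_1\cdots p_q\,H_1$ with $H_1$ analytic. The polynomial $V(t)p_1\cdots p_q$ is homogeneous of degree $d=20+q$. The coefficient of $p_1\cdots p_q\,t_2^2t_3^4t_4^6t_5^8$ in $H$ is a non-zero multiple of
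\[
\sum_{\sigma\in S_5}\sgn(\sigma)\prod_{i=1}^5\sigma(i)^{2i-2}=\prod_{1\le i<j\le5}(j^2-i^2)\ne0 .
\]
Therefore $H_1(0)\ne0$. As $c\to\infty$, uniformly on $I^5\times I^q$,
\[
\log\frac{G^+}{G^-}=(c-1)\,H\Big(\frac tc,\frac pc\Big)
=H_1(0)\,c^{1-d}\,V(t)\,p_1\cdots p_q\,\big(1+O(c^{-1})\big).
\]
The forms $L_\omega$ with a given value of $\chi$ sum to zero. So $G^\pm=G_0\,(1+O(c^{-1}))$, where $G_0=G^+(0)=G^-(0)$. Since
\[
O^+=\sqrt{G^+G^-}\,\sinh\Big(\frac12\log\frac{G^+}{G^-}\Big),
\]
we conclude that
\[
O^+=V(t)\,p_1\cdots p_q\,R(t,p),
\qquad
R=\gamma_c\big(1+O(c^{-1})\big),
\qquad
\gamma_c=\tfrac12G_0H_1(0)c^{1-d}\ne0,
\]
where $R$ is a polynomial symmetric in $t$. In particular $|O^+|\le E/2$ for large $c$.

For fixed $p$, the form
\[
(f_1,\dots,f_5)\mapsto\int_{I^5}V(t)R(t,p)\prod_if_i(t_i)\,\dif t
\]
is alternating on the five-dimensional space $U$. It is therefore exactly $r(p)\Delta$ for some polynomial $r$. Evaluating on a fixed basis gives $r=\gamma_c(1+O(c^{-1}))$, so $r$ has constant sign on $I^q$ for large $c$. Fix such a $c$. If $\gamma_c>0$, take $G_q=G^+=E+O^+$ and $r_q=r$. Otherwise take $G_q=G^-=E-O^+$ and $r_q=-r$. \qed

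\end{document}
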